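\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\title[Almost Nowhere Fr\'echet Smooth Norms]{A Characterisation of Banach Spaces with Almost Nowhere Fr\'echet Smooth Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46G05 (primary), 46B03, 46B20, 28C20 (secondary)}
\keywords{Haar null set, Aronszajn null set, Fr\'echet differentiability, Lebesgue property}

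\begin{document}

\begin{abstract}
Every infinite-dimensional, separable, superreflexive Banach space has an equivalent norm which is Fr\'echet differentiable only on an Aronszajn null, hence Haar null, set. We show that a separable Banach space $X$ has an equivalent norm which is Fr\'echet differentiable only on a Haar null set if and only if $X^*$ is nonseparable or some Riemann integrable function from $[0,1]$ to $X^*$ is not almost everywhere continuous. If the Riemann sums of such a function converge at a power rate, the set can be made Aronszajn null. This covers all infinite-dimensional, separable spaces of nontrivial type, and the power rate is necessary when the Szlenk index is at most $\omega$. An Orlicz space shows that the two problems have different answers. Finally, every infinite-dimensional, separable space has an equivalent norm whose points of nondifferentiability form a set which is not Haar null.
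\end{abstract}

\maketitle

\section{Introduction}
Two classical substitutes for Lebesgue null sets are available in a separable Banach space $X$. Following Christensen \cite{chr}, a Borel set is called \emph{Haar null} if some Borel probability measure vanishes on all of its translates, and \emph{Haar positive} otherwise. Following Aronszajn \cite{aro}, it is called \emph{Aronszajn null} if, for every sequence $(e_n)$ of nonzero vectors with dense linear span, it is a union of Borel sets $E_n$ such that $E_n$ is Lebesgue null on each line parallel to $e_n$. Aronszajn null sets are Haar null, and they coincide with the Gauss null sets \cite{cso}. A general reference is \cite{bl}, Chapter 6.

A continuous convex function $f:X\to\R$ is G\^ateaux differentiable outside an Aronszajn null set. The set $D(f)$ of its points of Fr\'echet differentiability behaves differently. If $X^*$ is separable, $D(f)$ is a dense $G_\delta$ set \cite{asp}. If $X^*$ is not separable, $D(f)$ is empty for a suitable equivalent norm \cite{lw}. The next theorem, due to Matou\v{s}ek and Matou\v{s}kov\'a \cite{mm} for $\ell_2$ and to Matou\v{s}kov\'a \cite{mat} in general, shows that $D(f)$ can be negligible even when it is residual.

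\begin{theo}
\label{theo:intro}
Every infinite-dimensional, separable, superreflexive Banach space has an equivalent norm $\nu$ such that $D(\nu)$ is Aronszajn null.
\end{theo}

This leaves open the problem of deciding which separable spaces have an almost nowhere Fr\'echet smooth norm. Among spaces with separable dual, the only examples we have found in the literature are those of Theorem \ref{theo:intro} and those obtained from them by pulling the norm back along a quotient map. We solve the problem completely for Haar null sets. The answer involves the \emph{Lebesgue property} of $X^*$, which says that every Riemann integrable function from $[0,1]$ to $X^*$ is norm continuous almost everywhere. The space $\ell_1$ has this property, whereas most Banach spaces do not; see \cite{gs}.

From Ravasini \cite{rav} we take the idea of translating compact sets, and our main construction has a parallel in that paper. There, Haar positivity of a closed, convex set is reduced to the translation of finite sets into it, and the failure of such a translation is detected by a functional on $X^n$ which separates a ball of the diagonal from a product of convex sets. Although $D(f)$ is not convex, it can essentially be confined to a countable union of convex pieces by cutting caps off a Euclidean ball, an idea which goes back to \cite{mm}. To move $n$ given points into $n$ given pieces is again to make the diagonal meet a product of convex sets, and the obstruction is an $n$-tuple of large functionals with a small average. We observe that a coherent family of such obstructions, for $n=2^m$, amounts to the Riemann sums of an integrable function which is not almost everywhere continuous. The test measure is then carried by a geometric series of finite sets, like the one in the Banach--Dieudonn\'e argument of \cite{rav}.

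Section \ref{sec:dyadic} introduces these families and turns them into norms. In Section \ref{sec:haar} we prove that $X$ has an equivalent norm $\nu$ with $D(\nu)$ Haar null if and only if $X^*$ is nonseparable or fails the Lebesgue property (Theorem \ref{theo:haar}). In Section \ref{sec:aron} we show that $D(\nu)$ can be made Aronszajn null if $X^*$ fails a quantitative form of the Lebesgue property, and that this condition is necessary if the Szlenk index of $X$ is at most $\omega$ (Theorem \ref{theo:aron}). We do not know whether it is necessary for all spaces with separable dual. It follows that Theorem \ref{theo:intro} extends to spaces of nontrivial type, and that the Haar and Aronszajn problems have different answers. Section \ref{sec:pos} shows that $X\setminus D(\nu)$ is Haar positive for some equivalent norm $\nu$ whenever $X$ is infinite-dimensional.

Throughout, $X$ is a real, separable Banach space with closed unit ball $B_X$ and unit sphere $S_X$, and $\lambda$ is Lebesgue measure. For a continuous convex function $f$ we put
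\[ \Lambda f(x,w)=f(x+w)+f(x-w)-2f(x)\geq 0. \]
We use the following facts from \cite{phe}. The set $D(f)$ is $G_\delta$, and $x\in D(f)$ if and only if $\Lambda f(x,w)=o(\|w\|)$. In particular, $D(f+g)\subseteq D(f)$ for continuous convex $g$. The function $f$ is G\^ateaux differentiable at $x$ if and only if $\Lambda f(x,sw)=o(s)$ for all $w$ in a dense set. In that case $x_n^*\to f'(x)$ in the weak$^*$ topology whenever $x_n\to x$ and $x_n^*\in\partial f(x_n)$, and $x\in D(f)$ exactly when this convergence always holds in norm.

\section{Dyadic systems of functionals}
\label{sec:dyadic}
For $m\geq 0$, let $\I_m$ be the family of the $2^m$ open dyadic subintervals of $(0,1)$ of length $2^{-m}$, and let $\I=\bigcup_m\I_m$. Given a bounded function $\phi:[0,1]\to X^*$, define
\[ \osc(\phi,v,I)=\sup_{s,t\in I}\langle\phi(s)-\phi(t),v\rangle,\qquad \omega_m(\phi)=\sup_{v\in B_X}2^{-m}\sum_{I\in\I_m}\osc(\phi,v,I). \]
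The oscillation is a seminorm in $v$, and $\omega_m(\phi)$ is the diameter of the set of Riemann sums $2^{-m}\sum_{I\in\I_m}\phi(t_I)$ with $t_I\in I$. Thus $\phi$ is Riemann integrable if and only if $\omega_m(\phi)\to 0$; see \cite{gs}, Section 2.1. We say that $X^*$ has the \emph{power Lebesgue property} if $\phi$ is almost everywhere continuous whenever $\omega_m(\phi)=O(2^{-\alpha m})$ for some $\alpha>0$. This is implied by the Lebesgue property. The usual source of counterexamples is the following.

\begin{lemma}
\label{lemma:seq}
Let $(x_n^*)$ be a sequence in $S_{X^*}$ and let $(\gamma_N)$ be positive numbers such that $\sum_{n\in A}|x_n^*(v)|\leq\gamma_NN$ whenever $v\in B_X$ and $\#A=N\leq\min A$. Then there is a bounded, nowhere continuous function $\phi:[0,1]\to X^*$ with $\omega_m(\phi)\leq 2\gamma_{2^m}$ for all $m$.
\end{lemma}
\begin{proof}
Send the midpoints of the members of $\I_m$ bijectively to the vectors $x_n^*$ with $2^m\leq n<2^{m+1}$, and send all other points to $0$. The nonzero values of $\phi$ on different members of $\I_m$ have different indices, all at least $2^m$.
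\end{proof}

A \emph{dyadic system} is a bounded family $(u_{I,n})_{I\in\I,\,n\in\N}$ in $X^*$ such that $\|u_{I,n}\|\geq 1$ and $(u_{I,n})_n$ is weak$^*$ null for each $I$. We associate with it the seminorms
\[ |v|_I=\sup\{|u_{I',n}(v)|\,:\,I'\in\I,\ I'\subseteq I,\ n\in\N\}. \]
The next lemma is a quantitative, weak$^*$ version of a reduction due to Haydon, Odell and Pizzotti. The change of variable is taken from the account in \cite{gs}.

\begin{lemma}
\label{lemma:system}
If $\phi:[0,1]\to X^*$ is Riemann integrable but not almost everywhere continuous, then there are a dyadic system and a constant $C$ such that
\[ 2^{-m}\sum_{I\in\I_m}|v|_I\leq C\omega_m(\phi)\|v\|\qquad(v\in X,\ m\geq 0). \]
\end{lemma}
\begin{proof}
Each scalar function $\langle\phi(\cdot),v\rangle$ is almost everywhere continuous. Since $\phi$ is bounded and $X$ is separable, $\phi$ is weak$^*$ continuous almost everywhere. For some $\delta>0$, the closed set of points where the norm oscillation of $\phi$ is at least $3\delta$ has positive measure. Removing a null set, we get a set $\Omega$ of positive measure, containing no dyadic rationals, such that $\phi$ is weak$^*$ continuous at every $t\in\Omega$ and $\limsup_{s\to t}\|\phi(s)-\phi(t)\|>\delta$.

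Put $T(t)=\lambda(\Omega\cap[0,t])/\lambda(\Omega)$. For $I\in\I_m$, the set $\Omega\cap T^{-1}(I)$ has positive measure, so we can pick a point $t_I$ in it. Choose $s_n\to t_I$ inside the member of $\I_m$ which contains $t_I$, with $\|\phi(s_n)-\phi(t_I)\|\geq\delta$, and let $u_{I,n}=(\phi(s_n)-\phi(t_I))/\delta$. This is a dyadic system.

If $I'\subseteq I\in\I_m$, the two points which define $u_{I',n}$ lie in the same $G\in\I_m$, and $T(G)$ meets $I$. Hence
\[ \delta|v|_I\leq\sum\{\osc(\phi,v,G)\,:\,G\in\I_m,\ T(G)\cap I\neq\varnothing\}. \]
Each $T(G)$ is an interval of length at most $2^{-m}/\lambda(\Omega)$, so it meets at most $2+1/\lambda(\Omega)$ members of $\I_m$. It remains to sum over $I$.
\end{proof}

To build a norm from a dyadic system, fix the following data: a nonempty compact set $K\subseteq X$; a bounded operator $J$ from $X$ to a separable Hilbert space $H$; numbers $1>\tau_1>\tau_2>\cdots$ tending to $0$; and, for each $h\in S_H$, dyadic intervals $I_1(h)\supseteq I_2(h)\supseteq\cdots$. When $Jz\neq 0$ we write $h_z=Jz/\|Jz\|$. A pair $(x,y)\in X\times K$ is \emph{admissible} if $z=x+y$ satisfies $Jz\neq 0$ and there are $c>0$ and $j_0$ such that
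\begin{equation}
\label{eq:adm}
|x|_{I_j(h)}\leq c\tau_{j+1}\quad\text{whenever }j\geq j_0,\ h\in S_H\text{ and }\|h-h_z\|\leq 2\sqrt{\tau_j}.
\end{equation}

\begin{lemma}
\label{lemma:cut}
There is an equivalent norm $\nu$ on $X$ such that $x+y\notin D(\nu)$ for every admissible pair $(x,y)$.
\end{lemma}
\begin{proof}
Let $b=\sup\|u_{I,n}\|$ and let $S$ be a countable dense subset of $S_H$. Bounded weak$^*$ null sequences tend to $0$ uniformly on $K$. So, for $l\in\N$ and $h\in S$, we can choose a term $u^{l,h}$ of $(u_{I_l(h),n})_n$ with $|u^{l,h}|\leq\tau_{l+1}$ on $K$. Define
\[ q_k(z)=\sup_{l\in\N,\,h\in S}\Bigl((1-\tau_{l+1})\langle Jz,h\rangle+\frac{1}{k}|u^{l,h}(z)|\Bigr)\qquad(k\in\N). \]
These functionals are sublinear and $|q_k(z)|\leq(\|J\|+b)\|z\|$. Therefore
\[ \nu(z)=\|z\|+\sum_{k=1}^\infty 2^{-k}\bigl(q_k(z)+q_k(-z)\bigr) \]
is an equivalent norm, and $D(\nu)\subseteq D(q_k)$ for each $k$.

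Let $(x,y)$ be admissible and $z=x+y$. Fix $k$ so large that $b\|z\|\leq k\tau_{j_0}\|Jz\|$ and $c+1\leq k\|Jz\|$. We claim that $q_k(z)\leq\|Jz\|$. Otherwise there are $l$ and $h$ such that
\[ t:=\frac{|u^{l,h}(z)|}{k\|Jz\|}>1-(1-\tau_{l+1})\langle h_z,h\rangle\geq\max\Bigl\{\tau_{l+1},\frac{\|h-h_z\|^2}{4}\Bigr\}. \]
As $t\leq\tau_{j_0}$, there is $j$ with $j_0\leq j\leq l$ and $\tau_{j+1}<t\leq\tau_j$. Then $\|h-h_z\|\leq 2\sqrt{\tau_j}$ and $I_l(h)\subseteq I_j(h)$, so (\ref{eq:adm}) gives $|u^{l,h}(x)|\leq c\tau_{j+1}$. Also $|u^{l,h}(y)|\leq\tau_{j+1}$. It follows that $t\leq(c+1)\tau_{j+1}/(k\|Jz\|)\leq\tau_{j+1}$, a contradiction.

Now take $h_l\in S$ with $h_l\to h_z$. Given $r>0$, choose $w_l$ with $\|w_l\|=r$ and $u^{l,h_l}(w_l)\geq r/2$. Using the pair $(l,h_l)$ at both points $z\pm w_l$, we obtain
\[ \Lambda q_k(z,w_l)\geq 2(1-\tau_{l+1})\langle Jz,h_l\rangle+\frac{r}{k}-2\|Jz\|. \]
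The right-hand side tends to $r/k$. Hence $\sup_{\|w\|=r}\Lambda q_k(z,w)\geq r/k$ for all $r>0$, and $z\notin D(q_k)$.
\end{proof}

\section{Haar null sets of differentiability}
\label{sec:haar}
We begin with the main construction. No rate is assumed for the Riemann sums, so the test measure has to be spread over arbitrarily many directions at each scale. These directions are supplied by Dvoretzky's theorem.

\begin{lemma}
\label{lemma:measure}
If $X^*$ fails the Lebesgue property, there are an equivalent norm $\nu$ and a compactly supported probability measure $\mu$ on $X$ such that $\mu(D(\nu)-x)=0$ for every $x\in X$.
\end{lemma}
\begin{proof}
The space $X$ is infinite-dimensional. By Lemma \ref{lemma:system}, there are a dyadic system and $\epsilon_m\to 0$ with $2^{-m}\sum_{I\in\I_m}|v|_I\leq\epsilon_m\|v\|$. Put
\[ \theta_j=16^{-j},\qquad\tau_j=\theta_j^2/16,\qquad b_j=4j^2\theta_j^{-2}. \]
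Choose integers $0=m_0<m_1<\cdots$ such that, with $n_j=2^{m_j-m_{j-1}}$,
\begin{equation}
\label{eq:choice}
b_j\leq 2^{-j}n_j\qquad\text{and}\qquad 2^{m_{j-1}}\epsilon_{m_j}\leq 2^{-j-b_j}\tau_{j+1}.
\end{equation}
Let $G_j=\Z/n_j\Z$. Each member of $\I_{m_{j-1}}$ contains $n_j$ members of $\I_{m_j}$. We label these bijectively by the elements of $G_j$. For $x\in X$, let $Y_j(x)\subseteq G_j$ be the set of labels of those $I\in\I_{m_j}$ for which $|x|_I>\tau_{j+1}$. By (\ref{eq:choice}),
\begin{equation}
\label{eq:few}
\#Y_j(x)\leq\frac{2^{m_j}\epsilon_{m_j}\|x\|}{\tau_{j+1}}\leq 2^{-j-b_j}n_j\|x\|.
\end{equation}

By Dvoretzky's theorem, $X^*$ contains almost isometric copies of $\ell_2(G_j)$. Restricting the adjoint of such an embedding to $X$, we get an operator $A_j:X\to\ell_2(G_j)$ with $\|A_j\|\leq 1$ and vectors $w_{j,i}\in 2B_X$ such that $A_jw_{j,i}$ is the unit vector $e_i$ for each $i\in G_j$. Let $H$ be the Hilbert sum of the spaces $\ell_2(G_j)$, and let $Jz=(2^{-j}A_jz)_j$. For $h=(h_{j,i})\in S_H$, define an element of $G_j$ by
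\[ g_j(h)=\sum\{i\in G_j\,:\,|h_{j,i}|>\theta_j\}. \]
Starting from $I_0(h)=(0,1)$, let $I_j(h)$ be the member of $\I_{m_j}$ which lies in $I_{j-1}(h)$ and has label $g_j(h)$. Finally, let $\xi_j$ be independent random variables, uniformly distributed on $G_j$, and let $\mu$ be the law of
\[ y=\sum_{j=1}^\infty 2^{-j}w_{j,\xi_j}. \]
The possible values of $y$ form a compact set $K\subseteq 2B_X$. Let $\nu$ be the norm given by Lemma \ref{lemma:cut} for these data. Fix $x\in X$. It suffices to show that $(x,y)$ is almost surely admissible.

Put $z=x+y$ and consider $j$ with $2^j\geq\|x\|+2$. The $j$-th block of $Jz$ equals $a_j+4^{-j}e_{\xi_j}$, where
\[ a_j=2^{-j}A_j\Bigl(x+\sum_{l\neq j}2^{-l}w_{l,\xi_l}\Bigr) \]
is independent of $\xi_j$ and $\|a_j\|\leq 1$. The set $B_j=\{i\in G_j:|a_{j,i}|>\theta_j/(2j)\}$ has at most $b_j$ elements. Hence the set $\Sigma_j\subseteq G_j$ of the sums of subsets of $B_j$, including the empty sum, has at most $2^{b_j}$ elements. Conditioning on $(\xi_l)_{l\neq j}$ and using (\ref{eq:choice}) and (\ref{eq:few}), we find that
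\[ \mathbb{P}\bigl(\xi_j\in B_j\cup(Y_j(x)-\Sigma_j)\bigr)\leq 2^{-j}(1+\|x\|). \]
By the Borel--Cantelli lemma, almost surely we have, for all large $j$,
\begin{equation}
\label{eq:good}
\xi_j\notin B_j\qquad\text{and}\qquad(\xi_j+\Sigma_j)\cap Y_j(x)=\varnothing.
\end{equation}

Fix such an outcome. Since $4^{-j}\geq 4j\theta_j$, the coordinate $(j,\xi_j)$ of $Jz$ has modulus at least $3j\theta_j$ for large $j$. In particular $Jz\neq 0$, so $1/j\leq\|Jz\|\leq j$ for large $j$. For these $j$,
\[ |(h_z)_{j,\xi_j}|\geq 3\theta_j,\qquad|(h_z)_{j,i}|\leq\theta_j/2\quad\text{if }i\notin B_j\cup\{\xi_j\}. \]
Suppose that $h\in S_H$ and $\|h-h_z\|\leq 2\sqrt{\tau_j}=\theta_j/2$. Then $\{i:|h_{j,i}|>\theta_j\}$ contains $\xi_j$ and is contained in $B_j\cup\{\xi_j\}$, so $g_j(h)\in\xi_j+\Sigma_j$. By (\ref{eq:good}), the label of $I_j(h)$ is not in $Y_j(x)$. Thus $|x|_{I_j(h)}\leq\tau_{j+1}$, which is (\ref{eq:adm}) with $c=1$.
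\end{proof}

In the opposite direction, Riemann sums can be recovered from a convex function by averaging it. Let $f:X\to\R$ be continuous and convex, and let $\psi:[0,1]\to X$ be a Borel map with relatively compact range. Put
\begin{equation}
\label{eq:average}
F(x)=\int_0^1f(x+\psi(t))\,dt,\qquad\sigma_m=2^{-m}\sum_{I\in\I_m}\bigl(\diam\psi(I)+2^{-m}\bigr).
\end{equation}
The function $F$ is convex. It is continuous because $f$ is bounded on some neighbourhood of each compact set.

\begin{lemma}
\label{lemma:average}
Suppose that $F$ is G\^ateaux differentiable at $x$ and that $x+\psi(t)\notin D(f)$ for all $t$ in a set of positive measure. Let $P_0,P_1,\dots$ be finite subsets of $X$. Then there are a bounded function $\phi:[0,1]\to X^*$, which is not almost everywhere continuous, and a constant $C$ such that, for every $m$,
\begin{enumerate}
\item $2^{-m}\sum_{I\in\I_m}\osc(\phi,w,I)\leq 2\Lambda F(x,w)+C\sigma_m$ for all $w\in X$;
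\item $\osc(\phi,v,I)\leq 2^{1-m}$ for all $v\in P_m$ and $I\in\I_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z_t=x+\psi(t)$. By compactness, there are $L>0$ and $\rho\in(0,1]$ such that all subgradients of $f$ at points within distance $\rho$ of some $z_t$ have norm at most $L$. For fixed $w$, the nonnegative quotients $\Lambda f(z_t,sw)/s$ decrease as $s\downarrow 0$, and their integrals $\Lambda F(x,sw)/s$ tend to $0$. Letting $w$ run through a countable dense set, we see that $f$ is G\^ateaux differentiable at $z_t$ for almost every $t$.

Consequently, there are $\delta>0$ and a set $\Omega$ of positive outer measure, containing no dyadic rationals, with the following property. For $t\in\Omega$, the derivative $f'(z_t)$ exists, and there are $x_n\to z_t$ and $x_n^*\in\partial f(x_n)$ such that $(x_n^*-f'(z_t))_n$ is weak$^*$ null and all its terms have norm at least $\delta$. For each $I\in\I_m$ which meets $\Omega$, we can therefore choose $t_I\in I\cap\Omega$, a point $x_I$ with $\|x_I-z_{t_I}\|\leq 2^{-m}\rho$, and $x_I^*\in\partial f(x_I)$ such that
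\[ u_I=x_I^*-f'(z_{t_I})\quad\text{satisfies}\quad\|u_I\|\geq\delta\quad\text{and}\quad|u_I|\leq 2^{-m}\text{ on }P_0\cup\dots\cup P_m. \]
Let $\phi$ equal $u_I$ at the midpoint of each such $I$, and $0$ elsewhere. Then $\phi$ is bounded, it is discontinuous at every point of $\Omega$, and (2) holds.

To prove (1), let $t\in I\in\I_m$ and put $\eta_I=\diam\psi(I)+2^{-m}$. Let $I'\subseteq I$ be a dyadic interval which meets $\Omega$. Both $x_{I'}$ and $z_{t_{I'}}$ are within $\eta_I$ of $z_t$. The subgradient inequalities at these two points and at $z_t$ give
\begin{align*}
f(z_t+w)&\geq f(z_t)+\langle x_{I'}^*,w\rangle-2L\eta_I,\\
f(z_t-w)&\geq f(z_t)-\langle f'(z_{t_{I'}}),w\rangle-2L\eta_I.
\end{align*}
Adding them, and doing the same with $-w$, we get $|u_{I'}(w)|\leq\Lambda f(z_t,w)+4L\eta_I$. Hence $\osc(\phi,w,I)\leq 2\Lambda f(z_t,w)+8L\eta_I$. Integration in $t$ yields (1) with $C=8L$.
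\end{proof}

Together, the two lemmas give the characterisation.

\begin{theo}
\label{theo:haar}
For a separable Banach space $X$, the three conditions below are equivalent.
\begin{enumerate}
\item $D(\nu)$ is Haar null for some equivalent norm $\nu$ on $X$.
\item $D(f)$ is Haar null for some continuous convex function $f:X\to\R$.
\item $X^*$ is nonseparable or fails the Lebesgue property.
\end{enumerate}
\end{theo}
\begin{proof}
(3)$\Rightarrow$(1). If $X^*$ is nonseparable, $X$ has a nowhere Fr\'echet differentiable equivalent norm by \cite{lw}. Otherwise Lemma \ref{lemma:measure} applies.

(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Suppose that $X^*$ is separable and has the Lebesgue property, and that a probability measure $\mu$ vanishes on all translates of $D(f)$. Restricting and normalising $\mu$, we may assume that it is carried by a compact set $K$. Let $\pi$ map the Cantor set continuously onto $K$. Then $\mu$ is the image under $\pi$ of a probability measure on the Cantor set, which in turn is the image of $\lambda$ under its nondecreasing quantile function $\chi$. The map $\psi=\pi\circ\chi$ sends $\lambda$ to $\mu$ and has at most countably many discontinuities. Hence $\sigma_m\to 0$ in (\ref{eq:average}), by dominated convergence.

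By Asplund's theorem \cite{asp}, there is $x\in D(F)$. Since $\mu(D(f)-x)=0$, Lemma \ref{lemma:average} provides a function $\phi$ which is not almost everywhere continuous and satisfies
\[ \omega_m(\phi)\leq\frac{2}{r}\sup_{\|w\|\leq r}\Lambda F(x,w)+\frac{C\sigma_m}{r}\qquad(r>0). \]
Letting $m\to\infty$ and then $r\to 0$, we see that $\phi$ is Riemann integrable. This contradicts the Lebesgue property.
\end{proof}

By a theorem of Pe\l czy\'nski and da Rocha Filho (see \cite{gs}), condition (3) holds as soon as some normalised basic sequence in $X^*$ has a spreading model which is not equivalent to the unit vector basis of $\ell_1$. Notice also that, if $\nu$ is as in (1), so is $\|\cdot\|+\epsilon\nu$ for every equivalent norm $\|\cdot\|$ and every $\epsilon>0$. Such norms are therefore dense as soon as they exist.

\section{Aronszajn null sets of differentiability}
\label{sec:aron}
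A norm is \emph{asymptotically uniformly smooth of power type $p>1$} if there is $C$ with the following property: for all $x\in S_X$ and $r\in(0,1]$, some closed subspace $Y$ of finite codimension satisfies
\begin{equation}
\label{eq:aus}
\|x+w\|\leq 1+Cr^p\qquad(w\in rB_Y).
\end{equation}
By \cite{kos}, a separable space has an equivalent norm of this kind, for some $p>1$, if and only if its Szlenk index is at most $\omega$. This class contains the separable superreflexive spaces.

\begin{lemma}
\label{lemma:var}
Let $X$ have an equivalent asymptotically uniformly smooth norm of power type $p>1$, and let $F:X\to\R$ be continuous and convex. Then there is a dense set of points $x$ with the following properties. The function $F$ is G\^ateaux differentiable at $x$, and there are $C,r_0>0$ such that, for every $r\in(0,r_0]$, some closed subspace $Y$ of finite codimension satisfies $\Lambda F(x,w)\leq Cr^p$ for all $w\in rB_Y$.
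\end{lemma}
\begin{proof}
The conclusion does not depend on the choice of equivalent norm, so assume (\ref{eq:aus}). We may also assume that the norm is G\^ateaux smooth. Indeed, let $T:\ell_2\to X$ be compact, with dense range and $\|T\|\leq 1$, and take $B'=B_X+T(B_{\ell_2})$ as the new unit ball. The dual norm $\|x^*\|+\|T^*x^*\|$ is strictly convex, so the new norm is G\^ateaux smooth. Each boundary point of $B'$ has the form $x+Ta$ with $x\in S_X$ and $a\in B_{\ell_2}$, and (\ref{eq:aus}) gives $x+Ta+w\in(1+Cr^p)B'$. Thus the new norm satisfies (\ref{eq:aus}) with another constant.

There is $C_1$ such that, for all $a\in X$ and $r>0$, some closed subspace $Y$ of finite codimension satisfies
\begin{equation}
\label{eq:power}
\|a+w\|^p\leq\|a\|^p+C_1r^p\qquad(w\in rB_Y).
\end{equation}
This is trivial if $\|a\|\leq r$, and otherwise follows from (\ref{eq:aus}) applied to $a/\|a\|$.

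Take any closed ball on which $F$ is bounded. The Borwein--Preiss variational principle \cite{bp}, applied to $-F$ on this ball, yields an interior point $x$ and a function
\[ \Theta(z)=\sum_{n=1}^\infty a_n\|z-v_n\|^p, \]
with $(v_n)$ bounded, $a_n\geq 0$ and $\sum a_n<\infty$, such that $\Theta-F$ has a local minimum at $x$. Hence $\Lambda F(x,w)\leq\Lambda\Theta(x,w)$ for small $w$. Since $\Theta$ is G\^ateaux differentiable, so is $F$ at $x$. Given a small $r$, choose $N$ with $\sum_{n>N}a_n\leq r^{p-1}$, and let $Y$ be the intersection of the subspaces given by (\ref{eq:power}) for $a=x-v_1,\dots,x-v_N$. For $w\in rB_Y$, the first $N$ terms contribute $O(r^p)$ to $\Lambda\Theta(x,w)$. So do the remaining ones, because the functions $\|\cdot-v_n\|^p$ have a common Lipschitz constant near $x$.
\end{proof}

\begin{theo}
\label{theo:aron}
Let $X$ be a separable Banach space.
\begin{enumerate}
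\item If $X^*$ fails the power Lebesgue property, then $D(\nu)$ is Aronszajn null for some equivalent norm $\nu$.
\item If the Szlenk index of $X$ is at most $\omega$ and $D(f)$ is Aronszajn null for some continuous convex $f:X\to\R$, then $X^*$ fails the power Lebesgue property.
\end{enumerate}
\end{theo}
\begin{proof}
(1). The space $X$ is infinite-dimensional. By Lemma \ref{lemma:system}, there are a dyadic system and $C,\alpha>0$ with $\sum_{I\in\I_m}|v|_I\leq C2^{(1-\alpha)m}\|v\|$. Fix an integer $d\geq 2$ with $\alpha d>3$, and a bounded surjective operator $J:X\to H=\R^d$. Divide $[-2,2)^d$ dyadically, so that generation $j$ consists of $2^{jd}$ half-open cubes. Choose bijections $Q\mapsto I(Q)$ from generation $j$ onto $\I_{jd}$ which respect inclusion. For $h\in S_H$, let $I_j(h)=I(Q)$, where $Q$ is the cube of generation $j$ containing $h$. Let $\nu$ be the norm given by Lemma \ref{lemma:cut} with $K=\{0\}$ and $\tau_j=4^{-j}$.

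Let $E\subseteq X$ be a subspace which $J$ maps bijectively onto $\R^d$. We claim that $D(\nu)$ is Lebesgue null on each translate $x+E$. We may assume that $Jx=0$. Choose $v_1,\dots,v_d\in E$ such that $z(s)=x+\sum s_iv_i$ satisfies $Jz(s)=s$ for all $s\in\R^d$. Put $\beta_I=|x|_I+\sum_i|v_i|_I$, so that $|z(s)|_I\leq(1+\|s\|)\beta_I$. Call a cube $Q$ of generation $j$ \emph{bad} if $\beta_{I(Q)}>\tau_{j+1}$. There are $O(4^j2^{(1-\alpha)jd})$ bad cubes in generation $j$. The points of $S_H$ within distance $2^{1-j}$ of one cube of this generation form a set of surface measure $O(2^{-j(d-1)})$. So those within distance $2^{1-j}$ of a bad cube have measure $O(2^{j(3-\alpha d)})$, which is summable in $j$. By the Borel--Cantelli lemma, for almost every $s$ the point $s/\|s\|$ belongs to only finitely many of these sets. For such $s$, the pair $(z(s),0)$ is admissible with $c=1+\|s\|$. This proves the claim.

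Now let $(e_n)$ have dense linear span. After renumbering, $Je_1,\dots,Je_d$ is a basis of $\R^d$, and the claim applies to the span of $e_1,\dots,e_d$. Let $D'$ be the Borel set of those $z$ for which $D(\nu)$ meets $z+\R e_1$ in positive measure. Then $D(\nu)\setminus D'$ is null on all lines parallel to $e_1$. By Fubini's theorem, $D'$ is null on all translates of the span of $e_2,\dots,e_d$. Repeating this step gives the required decomposition of $D(\nu)$.

(2). Assume that $X^*$ has the power Lebesgue property. We first show that, for any $e_1,\dots,e_d\in X$, there is a dense set of points $x$ such that
\begin{equation}
\label{eq:cube}
x+\sum_{i=1}^ds_ie_i\in D(f)\quad\text{for almost every }s\in[0,1]^d.
\end{equation}
Let $s_i(t)$ be the number whose binary digits are the digits of $t$ in positions $i,i+d,i+2d,\dots$, and put $\psi(t)=\sum s_i(t)e_i$. The map $t\mapsto(s_i(t))_i$ sends $\lambda$ to Lebesgue measure on $[0,1]^d$, and $\sigma_m=O(2^{-m/d})$ in (\ref{eq:average}). Let $x$ be one of the points given by Lemma \ref{lemma:var} for $F$, and let $Y_m$ be the subspace which corresponds to $r_m=r_02^{-m/(dp)}$. Since $X/Y_m$ is finite-dimensional, there is a finite set $P_m\subseteq B_X$ with
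\[ B_X\subseteq P_m+3B_{Y_m}+2^{-m}B_X. \]
If (\ref{eq:cube}) fails, Lemma \ref{lemma:average} gives a bounded function $\phi$, not almost everywhere continuous, such that
\[ \omega_m(\phi)=O\bigl(2^{-m}+r_m^{-1}(r_m^p+\sigma_m)\bigr)=O\bigl(2^{-m(p-1)/(dp)}\bigr). \]
This contradicts the assumption, so (\ref{eq:cube}) holds.

We pass to infinitely many directions by a category argument, modelled on the definition of $\Gamma$-null sets in \cite{lp}. For $e=(e_0,e_1,\dots)\in\ell_1(X)$, let $\kappa_e$ be the law of $e_0+\sum_{i\geq 1}s_ie_i$, where the $s_i$ are independent and uniform on $[0,1]$. Write $X\setminus D(f)$ as the union of an increasing sequence of closed sets $A_k$. By Fatou's lemma, $e\mapsto\kappa_e(A_k)$ is upper semicontinuous. The set $\{e:\kappa_e(A_k)<1/k\}$ is therefore open, and it is dense by (\ref{eq:cube}). Moreover, for each $v\in X$ and $\epsilon>0$, the set of those $e$ for which the span of $(e_i)_{i\geq 1}$ contains a point at distance less than $\epsilon$ from $v$ is open and dense. So is each set $\{e:e_i\neq 0\}$. By Baire's theorem there is $e$ such that $\kappa_e(D(f))=1$ and the vectors $e_i$, $i\geq 1$, are nonzero and have dense span. By Fubini's theorem, $\kappa_e$ vanishes on every Borel set which is null on all lines parallel to one of these vectors. Hence $D(f)$ is not Aronszajn null.
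\end{proof}

The first part contains Theorem \ref{theo:intro}, since superreflexive spaces have nontrivial type.

\begin{cor}
Every infinite-dimensional, separable Banach space of nontrivial type has an equivalent norm $\nu$ with $D(\nu)$ Aronszajn null. So do the Schreier space and the Figiel--Johnson version $T$ of Tsirelson's space.
\end{cor}
\begin{proof}
If $X$ has nontrivial type, then $X^*$ has some type $p>1$ (\cite{djt}, Chapter 13). It does not contain $\ell_1$, so by Rosenthal's theorem it contains a normalised weakly null sequence $(x_n^*)$. Spreading models of such sequences are unconditional \cite{bel}. Passing to a subsequence, we may thus assume that the families $(x_n^*)_{n\in A}$ with $\#A\leq\min A$ are unconditional with a common constant. The type inequality gives $\|\sum_{n\in A}\pm x_n^*\|\leq C(\#A)^{1/p}$ for all such $A$ and all signs. Lemma \ref{lemma:seq} applies with $\gamma_N=CN^{1/p-1}$. In the Schreier space and in $T$, it applies to the coordinate functionals with $\gamma_N=2/N$. In all cases $X^*$ fails the power Lebesgue property.
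\end{proof}

\begin{cor}
There is a separable Banach space $X$ which has an equivalent norm $\nu$ with $D(\nu)$ Haar null, although $D(f)$ is not Aronszajn null for any continuous convex function $f$ on $X$.
\end{cor}
\begin{proof}
Define a convex Orlicz function by $M(0)=0$, $M(t)=e^{2-2/t}$ for $0<t\leq 1$, and $M(t)=2t-1$ for $t\geq 1$. For $s,t\in[0,1]$ we have $M(st)\leq M(s)M(t)$ and $M(t)\leq t^2$. Moreover, $M(1/L_N)=1/N$ for $L_N=1+\frac12\log N$. Let $X=h_M$ be the completion of the finitely supported sequences under the norm $\|x\|=\inf\{\rho>0:\sum M(|x_i|/\rho)\leq 1\}$, and let $R_n$ be the projection onto the first $n$ coordinates.

If $v\in B_X$ and $\#A=N$, Jensen's inequality gives $N^{-1}\sum_{i\in A}|v_i|\leq 1/L_N$. By Lemma \ref{lemma:seq}, $X^*$ fails the Lebesgue property, and Theorem \ref{theo:haar} provides $\nu$.

Let $x\in S_X$ and $r\in(0,1]$, and choose $n$ with $\|x-R_nx\|\leq r^2$. If $w\in\ker R_n$ and $\|w\|\leq r$, then $\sum M(|w_i|)\leq M(r)\leq r^2$. Thus $\|R_nx+w\|\leq 1+r^2$ by convexity of $M$, and $\|x+w\|\leq 1+2r^2$. So the Szlenk index of $X$ is at most $\omega$.

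By Theorem \ref{theo:aron}, it remains to verify the power Lebesgue property. Consider any dyadic system and fix $m$. For fixed $I$ and $k$ we have $\|u_{I,n}R_k\|\to 0$ as $n\to\infty$. Hence we can successively choose vectors $v_I\in B_X$, $I\in\I_m$, with disjoint finite supports and $|v_I|_I\geq 1/2$. If $v=\sum\pm v_I$ with independent random signs, then $\mathbb{E}|v|_I\geq|v_I|_I$ by convexity. For some choice of signs, therefore, $2^{-m}\sum_{I\in\I_m}|v|_I\geq 1/2$. On the other hand, $M(st)\leq M(s)M(t)$ implies $\|v\|\leq L_{2^m}$, and $L_{2^m}$ grows linearly in $m$. By Lemma \ref{lemma:system}, no function $\phi$ with $\omega_m(\phi)=O(2^{-\alpha m})$ can be discontinuous on a set of positive measure.
\end{proof}

\section{Haar positive sets of nondifferentiability}
\label{sec:pos}
In view of Theorem \ref{theo:haar}, one may ask whether some infinite-dimensional, separable space has the property that all continuous convex functions are Fr\'echet differentiable outside a Haar null set. Superreflexive spaces are excluded by Theorem \ref{theo:intro}. Nonreflexive spaces are excluded by the theorem of Matou\v{s}kov\'a and Stegall \cite{ms}, which provides a closed, convex, nowhere dense set containing a translate of every compact set. Translating compact sets also settles the remaining cases.

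\begin{theo}
Every infinite-dimensional, separable Banach space has an equivalent norm $\nu$ such that $X\setminus D(\nu)$ contains a translate of every compact set. In particular, $X\setminus D(\nu)$ is Haar positive.
\end{theo}
\begin{proof}
By \cite{op}, $X$ has a bounded biorthogonal system whose vectors have dense span. Index it as $(e_{i,m},e_{i,m}^*)_{i\geq 0,\,m\geq 1}$, with $\|e_{i,m}^*\|=1$ and $\|e_{i,m}\|\leq C$, and write $z_{i,m}=e_{i,m}^*(z)$. In any enumeration the functionals are weak$^*$ null. Define a continuous sublinear functional by
\[ q(z)=\sup\Bigl\{\,\sum_{i=1}^j2^{-i}z_{i,k_i}+|z_{0,k_{j+1}}|\,:\,j\geq 1,\ k_1\leq\dots\leq k_{j+1}\Bigr\}, \]
and put $\nu(z)=\|z\|+q(z)+q(-z)$. Since $D(\nu)$ is a cone, it suffices to consider a compact set $K\subseteq\frac{1}{12}B_X$. Let $\epsilon_l=4^{-l}/3$. Choose $1=m_0\leq m_1\leq\cdots$ such that $|y_{i,m}|\leq\epsilon_l$ whenever $y\in K$, $l\geq 1$, $i\geq 0$ and $m\geq m_{l-1}$. Put $x=\sum_{i\geq 1}2^{-i}e_{i,m_i}$.

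Let $y\in K$, $z=x+y$ and $V=\sum_{i\geq 1}2^{-i}z_{i,m_i}$. We claim that $q(z)\leq V$. Given $k_1\leq\dots\leq k_{j+1}$, let $l$ be the first index $i\leq j$ with $k_i\neq m_i$, or $l=j+1$ if there is none. Compare the corresponding expression with $V$. The terms with $1\leq i<l$ agree. In the other terms, the contribution of $x$ is smaller by at least $4^{-l}$. All second indices in those terms are at least $m_{l-1}$, so $y$ changes the difference by at most $(2\sum_{i\geq l}2^{-i}+1)\epsilon_l\leq 4^{-l}$. This proves the claim.

For $r>0$, let $w_j=re_{0,m_{j+1}}/\|e_{0,m_{j+1}}\|$. Taking $k_i=m_i$ at both points $z\pm w_j$, we get
\[ \Lambda q(z,w_j)\geq 2\sum_{i=1}^j2^{-i}z_{i,m_i}+\frac{2r}{C}-2V, \]
and the right-hand side tends to $2r/C$. Hence $z\notin D(q)$, and so $x+K\subseteq X\setminus D(\nu)$. The last assertion follows because every Borel probability measure on $X$ gives positive mass to some compact set.
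\end{proof}

\end{document}
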